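# RATES OF CONVERGENCE OF PENALIZED LIKELIHOOD FOR SPARSE PRECISION MATRICES WHEN $p\gg n$

Claude

*Autonomous unpublished manuscript*

We consider estimating a $p\times p$ precision matrix with $s$ nonzero off-diagonal entries by Gaussian likelihood with a SCAD-type penalty. Lam and Fan (2009) obtained a local minimizer with squared Frobenius error of order $(p+s)\log p/n$ when $p+s$ is somewhat smaller than the sample size $n$, and expected this to persist for $p\gg n$. We show that under their sub-Gaussian assumption it does not: with $p+s\le n^{1+\varepsilon}$, every local minimizer can miss the rate by a power of $n$. For Gaussian data, and more generally when quadratic forms concentrate, we extend the range and remove the logarithm. A local minimizer attains the oracle rate $(p+s)/n$ and is asymptotically equivalent to the linearized oracle estimator. For bounded degrees and strong signals, this holds whenever $p\log p=o(n^3)$. If the penalty is made to grow again at large arguments, the global minimizer has the same property in the whole range $\log p=o(n)$. Neither irrepresentability nor an $\ell_\infty$ bound on the inverse Hessian is assumed.

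**1. Introduction.** The zeros of a Gaussian precision matrix describe the conditional independence graph of the variables [Dempster (1972)]. In many applications each variable interacts with only a few others, but there are far more variables than observations. The matrix is then sparse, and yet its nonzero entries outnumber the sample.

Let $\mathbf y_1,\dots,\mathbf y_n$ be i.i.d. vectors in $\mathbb R^p$, $p\ge2$, with mean zero and covariance matrix $\Sigma_0=\Omega_0^{-1}$. Put $S=n^{-1}\sum_i\mathbf y_i\mathbf y_i^T$. We study the minimization, over positive definite $\Omega=(\omega_{jk})$, of

$$
q(\Omega)=\operatorname{tr}(S\Omega)-\log|\Omega|+\sum_{j\ne k}p_\lambda(|\omega_{jk}|).\tag{1.1}
$$

Here $p_\lambda$ is a penalty such as SCAD [Fan and Li (2001)], MCP [Zhang (2010)] or hard thresholding. Let $s$ be the number of nonzero off-diagonal entries of $\Omega_0$.

Building on Rothman et al. (2008), Lam and Fan (2009, Theorem 1) found a local minimizer of (1.1) with $\|\hat\Omega-\Omega_0\|_F^2=O_P\{(p+s)\log p/n\}$. They assumed bounded eigenvalues, sub-Gaussian coordinates, nonzero entries of larger order than $\lambda$, and

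$$
(p+s)\log p/n=O(\lambda^2),\qquad (p+s)(\log p)^k/n=O(1)\quad\text{for some }k>1.\tag{1.2}
$$

They expected the conclusion to remain true for $p\gg n$. Since $\lambda\to0$, such an extension has to relax both parts of (1.2).

Later work has gone in two directions. The first keeps to eigenvalue conditions. Loh and Wainwright (2015) treated all stationary points under a convex side constraint, at a rate that retains the factor $\log p$. Sun et al. (2018), the work closest to ours, removed this factor for the inverse correlation matrix by a sequence of convex programs. They require $n\gtrsim s\log p$, so that $p\gg n$ is allowed only when almost all variables are isolated.

The second direction reaches very large $p$ by entrywise arguments; see Ravikumar et al. (2011), Fan, Xue and Zou (2014) and Loh and Wainwright (2017). These need $n\gtrsim d^2\log p$, where $d$ is the maximum degree, together with bounds on $\ell_\infty$ operator norms such as that of the inverse Hessian. Bounded eigenvalues do not imply those bounds. Columnwise methods [Ren et al. (2015), Cai, Liu and Zhou (2016)] also allow $p\gg n$, but they are not minimizers of (1.1).

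We show that the answer to the question of Lam and Fan depends on the joint law of the coordinates. When quadratic forms concentrate as they do for Gaussian data, Theorem 1 gives the rate $(p+s)/n$ for (1.1) itself, up to nearly $p=n^3$. Theorem 2 covers all $\log p=o(n)$ once large entries are penalized. Under sub-Gaussian tails alone, Theorem 3 shows that the restriction of $p+s$ to order $n$ cannot be relaxed by any power of $n$.

The upper bounds combine two classical tools: one-step linearization [Bickel (1975)] and the duality between Gaussian likelihood and covariance completion [Dempster (1972), Banerjee, El Ghaoui and d'Aspremont (2008)]. We linearize the precision matrix and the covariance matrix separately. The resulting pair has a duality gap of *fourth* order in the noise, whereas an expansion at $\Omega_0$ has to absorb a term of second order.

We write $\|A\|$, $\|A\|_F$ and $|A|_\infty$ for the operator norm, the Frobenius norm and the largest absolute entry. For symmetric matrices, $\langle A,B\rangle=\operatorname{tr}(AB)$. All parameters may depend on $n$, except the positive constants $c$ and $C$ and those named in the conditions.

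**2. Estimation of sparse precision matrix.** We first state the conditions and define the oracle benchmark. Proofs are in Section 4.

2.1. *Technical conditions.* Let $G=\{(j,k):\omega^0_{jk}\ne0\}$, which includes the diagonal. Let $d_j$ be the number of nonzero entries in row $j$ of $\Omega_0$, so that $\sum_jd_j=p+s$. Define

$$
d=\max_jd_j,\qquad \beta=\min_{(j,k)\in G}|\omega^0_{jk}|,\qquad r=n^{-2}\sum_jd_j^2 .
$$

We use the following conditions.

(A) The eigenvalues of $\Sigma_0$ lie in $[\tau^{-1},\tau]$ for a constant $\tau\ge1$.

(P) The penalty is continuous on $[0,\infty)$ and differentiable on $(0,\infty)$, with $p_\lambda(0)=0$. For a constant $a\ge1$, we have $0\le p'_\lambda\le a\lambda$, $p'_\lambda(t)\ge\lambda/a$ for $t\le\lambda/a$, and $p'_\lambda(t)=0$ for $t\ge a\lambda$.

(Q) For a constant $\kappa$ and all symmetric $A$ with $\|A\|_F\le1$,
$$
\mathbb E\exp\{|\mathbf y_1^TA\mathbf y_1-\operatorname{tr}(A\Sigma_0)|/\kappa\}\le2 .
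$$

Condition (P) is close to that of Fan, Xue and Zou (2014) and holds for the three penalties named above. Under (A), condition (Q) holds for Gaussian data. By the Hanson–Wright inequality [Rudelson and Vershynin (2013)], it also holds for $\mathbf y_1=\Sigma_0^{1/2}\mathbf z$ when $\mathbf z$ has independent, standardized, uniformly sub-Gaussian coordinates. We record three immediate consequences of the definitions and of (A) and (P):

$$
d\beta^2\le\tau^2,\qquad r\le\frac dn\cdot\frac{p+s}n,\qquad a^{-2}\lambda\min(t,\lambda)\le p_\lambda(t)\le a^2\lambda^2.\tag{2.1}
$$

Let $\Pi$ set to zero the entries outside $G$. On symmetric matrices supported on $G$, define $\mathcal H(A)=\Pi(\Sigma_0A\Sigma_0)$. This operator is self-adjoint, with eigenvalues in $[\tau^{-2},\tau^2]$. Put

$$
W=S-\Sigma_0,\qquad U=-\mathcal H^{-1}\Pi(W).
$$

Then $\Omega_0+U$ is the linearization of the maximum likelihood estimator that knows $G$. For Gaussian data, $\mathbb E\|U\|_F^2=2\operatorname{tr}(\mathcal H^{-1})/n\asymp(p+s)/n$, which is the Cramér–Rao bound in the model with known graph.

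2.2. *Properties of a local minimizer.* The first result concerns (1.1) with no constraint or modification.

THEOREM 1 (Rate of convergence). *Assume* (A), (P), (Q) *and*

$$
(1+r)\log p/n=o(\lambda^2),\qquad \lambda\{1+\min(\sqrt r,\,d\lambda)\}=o(\beta).\tag{2.2}
$$

*With probability tending to one, (1.1) has a local minimizer $\hat\Omega$ such that*

$$
\|\hat\Omega-\Omega_0-U\|_F^2=O_P(r+r^2)=o_P\{(p+s)/n\}.
$$

*In particular, $\|\hat\Omega-\Omega_0\|_F^2=O_P\{(p+s)/n\}$.*

The first part of (2.2) is the tuning condition in (1.2), with $1+r$ in place of $p+s$ and $o$ in place of $O$. There is no separate condition on the dimension. If $p\to\infty$, then (1.2) and $\lambda=o(\beta)$ imply (2.2), because $r\le\{(p+s)/n\}^2\to0$. Two cases show how much further (2.2) reaches.

1. Suppose $\sum_jd_j^2=O(n^2)$. Then any $\lambda$ with $(\log p/n)^{1/2}\ll\lambda\ll\beta$ is allowed. This includes $p\asymp n^2$ for bounded degrees, and it does not require $d^2\log p\lesssim n$.
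2. Suppose $d$ and $1/\beta$ are bounded. Then $r\asymp p/n^2$, and a suitable $\lambda$ exists whenever $p\log p=o(n^3)$.

2.3. *Properties of the global minimizer.* When $p>n$, the function (1.1) is unbounded below, since $S$ is singular and the penalty is bounded. Lam and Fan (2009) suggested conditions on the tail of the penalty as a route to global minimizers. Such a condition also removes the restriction on $p$.

Let $K\ge\tau+1$, possibly tending to infinity. Let $\phi:[0,\infty)\to[0,\infty]$ be lower semicontinuous, with $\phi(t)=0$ for $t\le K$ and $\phi(t)\ge(t-K)^3$ for $t>K$. Define

$$
\tilde q(\Omega)=q(\Omega)+\sum_{j\ne k}\phi(|\omega_{jk}|).
$$

The choice $\phi=\infty$ on $(K,\infty)$ simply bounds the off-diagonal entries by $K$. For SCAD with $\phi(t)=(t-K)_+^3$, the penalty $p_\lambda+\phi$ still satisfies conditions (B)–(D) of Lam and Fan (2009) when $\lambda=o(\beta)$.

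THEOREM 2 (Global minimizer). *Assume* (A), (P), (Q) *and*

$$
K^2\log p/n=o(\lambda^4),\qquad \lambda(1+d\lambda)=o(\beta).\tag{2.3}
$$

*With probability tending to one, $\tilde q$ attains its minimum. Uniformly over its global minimizers $\hat\Omega$,*

$$
\|\hat\Omega-\Omega_0-U\|_F^2=O_P(K^2r/\lambda^2)=o_P\{(p+s)/n\}.
$$

*In particular, $\|\hat\Omega-\Omega_0\|_F^2=O_P\{(p+s)/n\}$.*

For bounded $d$ and $K$, a suitable $\lambda$ exists as soon as $\beta\gg(\log p/n)^{1/4}$. If $1/\beta$ is also bounded, the theorem covers the whole range $\log p=o(n)$. Taking $K\to\infty$ slowly removes the need to know $\tau$.

**3. Failure of the rate under sub-Gaussian tails.** Condition (Q) is stronger than the tail condition of Lam and Fan (2009). It cannot be dropped from Theorem 1, even if we settle for their slower rate.

THEOREM 3 (Lower bound for all local minimizers). *Fix $0<\varepsilon<1/4$. Let the penalty satisfy* (P)*, and let $\lambda$ be any sequence with $n^{-1/2+\varepsilon}\le\lambda\le n^{-\varepsilon}$. There are $\gamma>0$ and a sequence of distributions for $\mathbf y_1$ with the following properties.*

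(i) *Each is an equal mixture of two centered Gaussian laws whose covariance matrices have eigenvalues in $[1/2,2]$.*

(ii) *For large $n$, $n\le p\le p+s\le n^{1+\varepsilon}$. Moreover, $\lambda=o(\beta)$, $r\to0$ and $d^2\log p=o(n)$.*

(iii) *With probability tending to one, every local minimizer $\hat\Omega$ of (1.1) satisfies*

$$
\|\hat\Omega-\Omega_0\|_F^2\ge n^{\gamma}\,(p+s)\log p/n .
$$

For SCAD, these models satisfy every hypothesis of Theorem 1 of Lam and Fan (2009) except (1.2). The expected extension of that theorem to $p\gg n$ is therefore false. By (ii), they also satisfy (2.2). Thus the same $\Omega_0$ and the same $\lambda$ give the oracle rate when the data are Gaussian.

The construction works as follows. The mixing proportion in the sample fluctuates by $n^{-1/2}$, which moves many entries of $S$ coherently. The zeros of $\Omega_0$ concentrate this movement into one direction, where the first-order fit would give a negative variance. Any local minimizer must therefore be far from $\Omega_0$.

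Some questions remain open. For Gaussian data and the unmodified penalty, we do not know whether Theorem 1 extends beyond $p=n^3$. The models in Theorem 3 depend on $\lambda$, and the theorem does not cover $\lambda\asymp(\log p/n)^{1/2}$. We make no claim about sparsistency or about computing the minimizers.

**4. Proofs.** We begin with three lemmas. The first bounds the linearization, the second is the basic inequality for Theorems 1 and 2, and the third is the construction for Theorem 3. Define

$$
\Omega_1=\Omega_0+U,\qquad \Sigma_1=\Sigma_0-\Sigma_0U\Sigma_0,\qquad \Xi=S-\Sigma_1=W+\Sigma_0U\Sigma_0 .
$$

Then $\Omega_1$ is supported on $G$, while $\Xi$ vanishes on $G$ by the definition of $U$.

LEMMA 1. *Assume* (A)*,* (Q) *and $\max(d,\log p)\le n$. Then*

$$
|W|_\infty+|U|_\infty+|\Xi|_\infty=O_P\{(\log p/n)^{1/2}\},
$$

$$
\mathbb E\|U\|_F^2\le C(p+s)/n,\qquad \mathbb E\operatorname{tr}U^4\le Cr,\qquad \mathbb E\operatorname{tr}U^6\le Crd/n .
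$$

PROOF. Every entry of $W$, $U$ and $\Xi$ has the form $\langle W,A\rangle$ for a nonrandom $A$ with $\|A\|_F\le C$. Bernstein's inequality and a union bound give the first claim. The bound on $\mathbb E\|U\|_F^2$ follows because $U$ has at most $p+s$ nonzero entries, each of variance at most $C/n$.

Write $U=n^{-1}\sum_iX_i$, where the $X_i$ are independent copies of $X=-\mathcal H^{-1}\Pi(\mathbf y_1\mathbf y_1^T-\Sigma_0)$. By (Q), $\mathbb E\langle X,A\rangle^2\le C\|\Pi A\|_F^2$ for symmetric $A$. Taking $A=(e_ju^T+ue_j^T)/2$ and summing over $j$ gives

$$
\mathbb E\|Xu\|^2\le C\sum_j\sum_{k:(j,k)\in G}u_k^2=C\sum_kd_ku_k^2 .
$$

Hence $\mathbb EX^2\preceq C\operatorname{diag}(d_j)$, and $\operatorname{tr}(\mathbb EX^2)^\nu\le C\sum_jd_j^\nu$ for $\nu=2,3$.

Let $\mathcal A$ be the indicator matrix of $G$. The entries of $X$ have bounded sixth moments, so expanding the trace gives $\mathbb E\operatorname{tr}X^{2\nu}\le C\operatorname{tr}\mathcal A^{2\nu}$. Moreover,

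$$
\operatorname{tr}\mathcal A^4=\sum_{j,k}(\mathcal A^2)_{jk}^2\le d\sum_{j,k}(\mathcal A^2)_{jk}=d\sum_jd_j^2,\qquad \operatorname{tr}\mathcal A^6\le d^2\operatorname{tr}\mathcal A^4 .
$$

We now use the noncommutative Rosenthal inequality [Junge and Xu (2003); Mackey et al. (2014), Corollary 7.4]. For independent, centered, symmetric random matrices $Y_i$ and $\nu=2,3$, it states that

$$
\mathbb E\operatorname{tr}\Big(\sum_iY_i\Big)^{2\nu}\le C\Big\{\operatorname{tr}\Big(\sum_i\mathbb EY_i^2\Big)^\nu+\sum_i\mathbb E\operatorname{tr}Y_i^{2\nu}\Big\}
$$

with an absolute constant $C$. It yields $\mathbb E\operatorname{tr}U^{2\nu}\le Cr\{(d/n)^{\nu-2}+(d/n)^{2\nu-3}\}$, which proves the lemma. □

Let $\mathcal E$ be the event that $\|U\|\le1/(2\tau)$ and $|U|_\infty+a\lambda\le\beta/2$. On $\mathcal E$, both $\Omega_1$ and $\Sigma_1$ have eigenvalues in $[1/(2\tau),2\tau]$. For positive definite $\Omega$, put

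$$
D(\Omega)=\operatorname{tr}(\Sigma_1\Omega)-\log|\Sigma_1\Omega|-p,\qquad D_1=D(\Omega_1),
$$

$$
T=D(\Omega)+D_1,\qquad F=\sum_{(j,k)\notin G}p_\lambda(|\omega_{jk}|).
$$

LEMMA 2. *Assume* (A) *and* (P)*. On $\mathcal E$, the sublevel sets of $D$ are compact subsets of the positive definite cone, and $D_1\le C\operatorname{tr}U^4$. Every positive definite $\Omega$ can be written as*

$$
\Omega=\Omega_1+Z+P,\qquad P\succeq0,\qquad \|Z\|_F^2+\operatorname{tr}P\le CT,\tag{4.1}
$$

*and satisfies*

$$
q(\Omega)-q(\Omega_1)\ge T-2D_1+F+\langle\Xi,\Omega\rangle-CT\Big\{\frac{\lambda^2}{\beta^2}+\min\Big(\frac{T\lambda^2}{\beta^2},\frac{d\lambda^2}{\beta}\Big)\Big\}.\tag{4.2}
$$

PROOF. Let $\psi(x)=x-\log(1+x)$. Then $D(\Omega)=\sum_i\psi(\mu_i)$, where the $\mu_i$ are the eigenvalues of $\Sigma_1^{1/2}\Omega\Sigma_1^{1/2}-I$. Compactness follows because $\psi\ge0$ and $\psi$ diverges at $-1$ and at $\infty$.

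The key identity is

$$
\Sigma_1\Omega_1=(I-\Sigma_0U)(I+\Sigma_0U)=I-(\Sigma_0U)^2 .
$$

Let $\alpha_i\in[-1/2,1/2]$ be the eigenvalues of $\Sigma_0^{1/2}U\Sigma_0^{1/2}$. The identity gives

$$
D_1=\sum_i\psi(-\alpha_i^2)\le\sum_i\alpha_i^4\le\tau^4\operatorname{tr}U^4 .
$$

We have $\psi(x)\ge cx^2$ for $x\le1$ and $\psi(x)\ge cx$ for $x>1$. Split the spectral decomposition of $\Sigma_1^{1/2}\Omega\Sigma_1^{1/2}-I$ at the value $1$, and conjugate by $\Sigma_1^{-1/2}$. This gives $\Omega-\Sigma_1^{-1}=Z'+P$, with $P\succeq0$ and $\|Z'\|_F^2+\operatorname{tr}P\le CD(\Omega)$. For $\Omega=\Omega_1$ all the $\mu_i$ are nonpositive, so $\|\Omega_1-\Sigma_1^{-1}\|_F^2\le CD_1$. Subtraction proves (4.1).

Up to a term free of $\Omega$, the unpenalized criterion equals $D(\Omega)+\langle\Xi,\Omega\rangle$. Also $\langle\Xi,\Omega_1\rangle=0$ and $D(\Omega)-D_1=T-2D_1$. It remains to bound the penalty saved on $G$.

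On $\mathcal E$, the entries of $\Omega_1$ on $G$ are at least $a\lambda+\beta/2$ in absolute value. A saving at $(j,k)$ is at most $a^2\lambda^2$ and requires $|\omega_{jk}|<a\lambda$. It therefore requires $|Z_{jk}|\ge\beta/4$ or $|P_{jk}|\ge\beta/4$. The first occurs for at most $CT/\beta^2$ pairs. For the second, note that

$$
\|P\|_F\le\operatorname{tr}P,\qquad \sum_{(j,k)\in G}|P_{jk}|\le\sum_{(j,k)\in G}\frac{P_{jj}+P_{kk}}2\le d\operatorname{tr}P.\tag{4.3}
$$

So it occurs for at most $C\min(T^2/\beta^2,\,dT/\beta)$ pairs in $G$. This proves (4.2). □

In the next lemma $G$ is an index set to be constructed, and $d$ is the largest number of its elements in a row. Constants may depend on $L$.

LEMMA 3. *Fix an integer $L\ge140$. Let $m$ be a large power of two, let $n\asymp m^{L+4}$, and suppose that $m^{35}n^{-1/2}\le\lambda\le m^{-35}$. There are $p\ge n$ and a symmetric set $G\subset\{1,\dots,p\}^2$ containing the diagonal, with*

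$$
|G|\le Cnm^5,\qquad d\le Cm^{15}/\lambda .
$$

*There are also orthonormal vectors $f,g$, symmetric matrices $\Omega_*,E,B$ and a number $\chi$ with the following properties, where $R=fg^T+gf^T$ and $\Theta=R-\Omega_*E\Omega_*$.*

(a) *$\Omega_*$ has unit diagonal and eigenvalues in $[3/4,5/4]$, and $\Omega_*R\Omega_*=R$.*

(b) *$\Omega_*$, $\Theta$, $ff^T$ and $gg^T$ are supported on $G$, and $E$ vanishes on $G$. Also $\|f\|_1^2=\|g\|_1^2\le2m^6/\lambda$.*

(c) *$\|E\|_F\le C$, $|E|_\infty\le C\lambda m^{-6}$, $|\chi|\le Cm^{-3}$ and $\|E-\chi R\|\le Cm^{-6}$.*

(d) *$\|B\|=1/4$ and $|\langle B,\Theta\rangle|\ge c\sqrt{nm}$.*

PROOF. *Incidence matrices.* Let $M_1$ be the point–hyperplane incidence matrix of three-dimensional projective space over the field with $m^3$ elements. For $2\le\ell\le L$, let $M_\ell$ be that of the binary projective space with $m-1$ points. Denote the order of $M_\ell$ by $b_\ell$ and its common row and column sum by $k_\ell$, and put $\pi_\ell=k_\ell/b_\ell$. Then

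$$
b_1\asymp m^9,\qquad \pi_1\asymp m^{-3},\qquad b_\ell=m-1,\quad k_\ell=m/2-1\quad(\ell\ge2).
$$

Any two distinct rows of $M_\ell$ have the same inner product. Hence $M_\ell$ has a singular value decomposition

$$
M_\ell=k_\ell u_0v_0^T+\theta_\ell\sum_{i=1}^{b_\ell-1}u_iv_i^T,\qquad u_0=v_0=b_\ell^{-1/2}\mathbf 1,\qquad \theta_\ell^2(b_\ell-1)=k_\ell(b_\ell-k_\ell).
$$

The last identity comes from $\|M_\ell\|_F^2=b_\ell k_\ell$. We suppress the dependence of $u_i$ and $v_i$ on $\ell$.

*The graph.* Take a rooted tree with levels $1,\dots,L$. A node $x$ at level $\ell<L$ has children $x_1,\dots,x_{b_\ell-1}$. Put $N_1=1$ and $N_{\ell+1}=N_\ell(b_\ell-1)$ for $\ell\le L$. Level $\ell$ then has $N_\ell$ nodes, and

$$
N_\ell\asymp m^{\ell+7}\quad(\ell\ge2),\qquad N_{L+1}\asymp nm^4 .
$$

Give each node at level $\ell$ a set of $h_\ell=b_\ell t_\ell$ *left* variables and a set of $h_\ell$ *right* variables, where

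$$
t_\ell=\big\lceil m^6/(\lambda b_\ell\sqrt{N_\ell})\big\rceil .
$$

Let $p$ be the total number of variables, so that $p\ge N_{L+1}\ge n$.

Call a left–right pair within a node *forbidden* if its entry in $M_\ell\otimes\mathbf 1_{t_\ell}\mathbf 1_{t_\ell}^T$ is one. Let $G$ consist of all pairs of variables in the same node or in adjacent nodes, except the forbidden pairs.

We have $h_\ell\le b_\ell+m^6/(\lambda\sqrt{N_\ell})\le2m^6/\lambda$, and each node has at most $b_1$ neighbors. Hence $d\le Cm^{15}/\lambda$. Using $h_\ell h_{\ell+1}\le h_\ell^2+h_{\ell+1}^2$, we also get

$$
|G|\le C\Big(N_Lh_L^2+\sum_{\ell<L}b_\ell N_\ell h_\ell^2\Big)\le C(m^{27}+m^{L+9}+m^{21}/\lambda^2)\le Cnm^5 .
$$

*The matrices.* For a node $x$ at level $\ell$, let $u_i^x\in\mathbb R^p$ be the vector $u_i\otimes t_\ell^{-1/2}\mathbf 1$ placed on the left variables of $x$. Define $v_i^x$ in the same way from $v_i$ and the right variables. All these vectors are orthonormal. Let $f=u_0^o$ and $g=v_0^o$, where $o$ is the root.

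Write $[u,v]=uv^T+vu^T$. For coefficients $c_1,\dots,c_L$ to be chosen, define

$$
\Omega_*=I+\frac14\sum_{x\text{ not a leaf}}\ \sum_{i\ge1}\big([u_i^x,u_0^{x_i}]+[v_i^x,v_0^{x_i}]\big),\qquad B=\frac14\sum_{x\text{ a leaf}}\ \sum_{i\ge1}[u_i^x,v_i^x],
$$

$$
E=\sum_{\ell=1}^Lc_\ell\sum_{x\text{ at level }\ell}\Big(k_\ell[u_0^x,v_0^x]+\theta_\ell\sum_{i\ge1}[u_i^x,v_i^x]\Big).
$$

Each orthonormal vector occurs at most once in the sum defining $\Omega_*$. The vectors $f$, $g$ and those appearing in $B$ do not occur there. This gives (a), as well as $\Omega_*B\Omega_*=B$.

The left–right block of $E$ at a node of level $\ell$ is $c_\ell M_\ell\otimes\mathbf 1\mathbf 1^T/t_\ell$. Thus $E$ is supported on the forbidden pairs. All of (b) is now clear, except the claim about $\Theta$.

*Choice of the coefficients.* We have $\Omega_*u_i^x=u_i^x+u_0^{x_i}/4$ and $\Omega_*u_0^{x_i}=u_0^{x_i}+u_i^x/4$, and likewise for $v$. So $\Omega_*E\Omega_*$ is supported on pairs in the same node or in adjacent nodes. Its left–right block at a node of level $\ell$ is

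$$
\Big\{c_\ell M_\ell+\frac{c_{\ell-1}\theta_{\ell-1}}{16}u_0v_0^T+\frac{c_{\ell+1}k_{\ell+1}}{16}\sum_{i\ge1}u_iv_i^T\Big\}\otimes\frac{\mathbf 1\mathbf 1^T}{t_\ell},
$$

where terms with index $0$ or $L+1$ are omitted. At positions where $M_\ell$ equals one, $u_0v_0^T$ equals $1/b_\ell$ and $\sum_{i\ge1}u_iv_i^T$ equals $(1-\pi_\ell)/\theta_\ell$. Therefore $\Theta$ is supported on $G$ if

$$
c_\ell+\frac{c_{\ell-1}\theta_{\ell-1}}{16b_\ell}+\frac{c_{\ell+1}k_{\ell+1}(1-\pi_\ell)}{16\theta_\ell}=\frac{\mathbf 1\{\ell=1\}}{b_1},\qquad 1\le\ell\le L .
$$

Substitute $z_\ell=c_\ell(N_\ell b_\ell k_\ell)^{1/2}$. The system becomes $(I+J)z=\sqrt{\pi_1}\,e_1$, where $J$ is symmetric and tridiagonal, with zero diagonal and

$$
J_{\ell,\ell+1}=\{(1-\pi_\ell)\pi_{\ell+1}\}^{1/2}/16\in[1/64,1/16].
$$

Since $\|J\|\le1/8$, there is a unique solution. This bound and Cramer's rule give

$$
\|z\|\le2\sqrt{\pi_1},\qquad |z_L|=\sqrt{\pi_1}\,\frac{\prod_{\ell<L}J_{\ell,\ell+1}}{\det(I+J)}\ge c\sqrt{\pi_1}.
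$$

*Norm bounds.* First, $\|E\|_F^2=2\|z\|^2\le C$. Since $\pi_1\le\pi_\ell$, we have $|c_\ell|\le2/(b_\ell\sqrt{N_\ell})$, and the choice of $t_\ell$ gives $|E|_\infty\le2\lambda m^{-6}$.

Take $\chi=c_1k_1=z_1\sqrt{\pi_1}$, so that $|\chi|\le Cm^{-3}$. The nonzero eigenvalues of $E-\chi R$ have absolute values

$$
|c_\ell|\theta_\ell=|z_\ell|\{(1-\pi_\ell)/N_{\ell+1}\}^{1/2}\quad(\ell\ge1),\qquad |c_\ell|k_\ell=|z_\ell|(\pi_\ell/N_\ell)^{1/2}\quad(\ell\ge2).
$$

All are at most $2(\pi_1/N_2)^{1/2}\le Cm^{-6}$. This proves (c).

Finally, $\|B\|=1/4$ and $\langle B,R\rangle=0$, and

$$
|\langle B,\Theta\rangle|=|\langle B,E\rangle|=\tfrac12|c_L|\theta_LN_{L+1}=\tfrac12|z_L|\{(1-\pi_L)N_{L+1}\}^{1/2}\ge c\sqrt{nm}.
$$

This proves (d). □

PROOF OF THEOREM 1. By (2.1) and (2.2), $d\lambda^2\to0$, and hence $(1+r)d\log p/n\to0$. Lemma 1 therefore applies. It gives $\|U\|^6\le\operatorname{tr}U^6=o_P(1)$ and $|U|_\infty=o_P(\lambda)$. Thus $\mathcal E$ has probability tending to one, and $D_1=O_P(r)$ by Lemmas 1 and 2.

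We next bound $\langle\Xi,\Omega\rangle$, which involves only entries outside $G$. Put $\delta=|\Xi|_\infty/\lambda$. By (2.1), the entries with $|\omega_{jk}|\le\lambda$ contribute at most $a^2\delta F$. There are at most $a^2F/\lambda^2$ others. By the Cauchy–Schwarz inequality and (4.1), they contribute at most

$$
a\delta\sqrt F\,\|\Omega-\Omega_1\|_F\le C\delta\{FT(1+T)\}^{1/2}.
$$

With probability tending to one, $a^2\delta\le1/2$. Then, for all $\Omega$,

$$
|\langle\Xi,\Omega\rangle|\le F+C\delta^2T(1+T).
$$

Consider the compact set $\mathcal C=\{\Omega:D(\Omega)\le3D_1+r\}$, which contains $\Omega_1$. At any point with $D(\Omega)=3D_1+r$, the quantity $T$ equals $T_0=4D_1+r=O_P(r)$. By (2.2),

$$
\delta^2(1+T_0)+\frac{\lambda^2}{\beta^2}+\min\Big(\frac{T_0\lambda^2}{\beta^2},\frac{d\lambda^2}{\beta}\Big)=o_P(1).
$$

So, with probability tending to one, (4.2) gives simultaneously at all such points

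$$
q(\Omega)-q(\Omega_1)\ge T_0/2-2D_1=r/2>0 .
$$

A minimizer $\hat\Omega$ of $q$ over $\mathcal C$ is then interior, and hence is a local minimizer of $q$. By (4.1),

$$
\|\hat\Omega-\Omega_1\|_F^2\le C(T_0+T_0^2)=O_P(r+r^2).
$$

By (2.1), $r+r^2\le\{(1+r)d/n\}(p+s)/n=o\{(p+s)/n\}$. The last assertion follows from the bound on $\mathbb E\|U\|_F^2$. □

PROOF OF THEOREM 2. By (2.1) and (2.3), $d\lambda^2\to0$ and $K(\log p/n)^{1/2}=o(\lambda^2)$. Lemma 1 applies and gives $\|U\|\le d|U|_\infty=o_P(1)$. Again $\mathcal E$ has probability tending to one and $D_1=O_P(r)$. The statements below hold on an event of probability tending to one.

The entries of $\Omega_1$ are at most $K$ in absolute value, so $\tilde q(\Omega_1)=q(\Omega_1)$. Put $\tilde p=p_\lambda+\phi$. Treating $t\le2K$ by (2.1), and $t>2K$ by $\phi(t)\ge t^3/8$, we find

$$
\tilde p(t)\ge c\lambda^2\max(t/K,\,t^2/K^2).\tag{4.4}
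$$

In particular, $(|W|_\infty+|\Xi|_\infty)t\le\tilde p(t)/2$ for all $t\ge0$.

Let $\tilde F=F+\sum_{j\ne k}\phi(|\omega_{jk}|)$. Then $|\langle\Xi,\Omega\rangle|\le\tilde F/2$. Bounding the minimum in (4.2) by its second argument and using (2.3), we obtain

$$
\tilde q(\Omega)-\tilde q(\Omega_1)\ge(T+\tilde F)/2-2D_1\qquad\text{for all }\Omega\succ0 .
$$

By compactness and lower semicontinuity, the minimum is attained. Every minimizer $\hat\Omega$ has $T+\tilde F\le4D_1$. Write $X=\hat\Omega-\Omega_1=Z+P$ as in (4.1). We bound its entries in three groups, using the elementary fact that

$$
(z+w)^2\le4z^2+2b|w|\qquad\text{whenever }|z+w|\le b.\tag{4.5}
$$

Outside $G$, (4.4) gives $\sum X_{jk}^2\le CK^2\lambda^{-2}\tilde F$.

Next, let $(j,k)\in G$ with $j\ne k$. If $|\hat\omega_{jk}|\le2K$, then $X_{jk}^2\le4Z_{jk}^2+6K|P_{jk}|$ by (4.5). Otherwise $X_{jk}^2\le C\phi(|\hat\omega_{jk}|)$. By (4.3), these entries contribute at most $C(KdT+\tilde F)$. Since $d\lambda^2\to0$, the two groups together give

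$$
\sum_{j\ne k}X_{jk}^2\le CK^2\lambda^{-2}D_1.\tag{4.6}
$$

For the diagonal, let $\Omega'$ be $\hat\Omega$ with row and column $j$ replaced by the $j$th unit vector. Then $\Omega'\succ0$ and $|\hat\Omega|\le\hat\omega_{jj}|\Omega'|$. Since $\tilde q(\hat\Omega)\le\tilde q(\Omega')$,

$$
S_{jj}(\hat\omega_{jj}-1)-\log\hat\omega_{jj}\le-2\sum_{k\ne j}\{S_{jk}\hat\omega_{jk}+\tilde p(|\hat\omega_{jk}|)\}\le2\tau\Big(\sum_{k\ne j}\hat\omega_{jk}^2\Big)^{1/2}.
$$

The last step uses $S=\Sigma_0+W$ and $|W|_\infty t\le\tilde p(t)$.

Now $S_{jj}\in[1/(2\tau),2\tau]$ and $\|\Omega_1\|\le2\tau$. It follows that, for a constant $C_1$,

$$
|X_{jj}|\le C_1\Big\{1+\Big(\sum_{k\ne j}X_{jk}^2\Big)^{1/2}\Big\}.
$$

If $|X_{jj}|>2C_1$, this gives $X_{jj}^2\le4C_1^2\sum_{k\ne j}X_{jk}^2$. Otherwise (4.5) gives $X_{jj}^2\le4Z_{jj}^2+4C_1P_{jj}$. Summing over $j$ and using (4.1) and (4.6),

$$
\|X\|_F^2\le CK^2\lambda^{-2}D_1=O_P(K^2r/\lambda^2).
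$$

Finally, $K^2r/\lambda^2\le\{K^2d/(n\lambda^2)\}(p+s)/n$. The factor in braces tends to zero by (2.3) and $d\lambda^2\to0$. □

PROOF OF THEOREM 3. Fix an integer $L\ge35/\varepsilon$. Let $m$ be the largest power of two with $m^{L+4}\le n$. Then $m^{35}\le n^\varepsilon$, so Lemma 3 applies. Note that $\log p\asymp\log m$.

*The model.* Let $V$ be symmetric, with entries $\pm2m^3\lambda$ at those pairs in $G$ where $\Omega_*$ is smaller than $m^3\lambda$ in absolute value, and zeros elsewhere. For symmetric $p\times p$ matrices $A_i$ and independent random signs $\epsilon_i$, Tropp (2012, Theorem 4.1) gives

$$
\Pr\Big(\Big\|\sum_i\epsilon_iA_i\Big\|\ge t\Big)\le2p\exp\Big\{-t^2\Big/\Big(2\Big\|\sum_iA_i^2\Big\|\Big)\Big\}.
$$

Hence the signs of $V$ can be chosen so that

$$
\|V\|\le Cm^3\lambda(d\log p)^{1/2}\le m^{-6}.
$$

Put $\Omega_0=\Omega_*+V$. Its support is exactly $G$, and $\beta\ge m^3\lambda$. For large $n$, the eigenvalues of $\Sigma_0$ lie in $[3/4,3/2]$.

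Let $\xi_i$ be independent random signs. Given these, draw the $\mathbf y_i$ independently from $N(0,\Sigma_0+\xi_iB)$. Then $\mathbf y_i$ has covariance matrix $\Sigma_0$, and (i) holds. Property (ii) follows from $p+s\le Cnm^5$ and $d\le Cm^{15}/\lambda$; in particular, $r\le Cm^{20}/(n\lambda)\to0$.

Let $\bar\xi=n^{-1}\sum_i\xi_i$. Given the signs, $\langle W,\Theta\rangle$ has mean $\bar\xi\langle B,\Theta\rangle$ and variance at most $C\|\Theta\|_F^2/n\le C/n$. Since $\sqrt n\,\bar\xi$ is asymptotically standard normal, Lemma 3(d) gives

$$
|\langle W,\Theta\rangle|\to\infty\quad\text{in probability}.\tag{4.7}
$$

The coordinates are uniformly sub-Gaussian. Hence, with probability tending to one, $|W|_\infty\le\sigma:=C(\log p/n)^{1/2}$. For large $n$, we have $\sigma\le m^{-6}\lambda$ and $\sigma(p+s)^{1/2}\le m^3$.

Suppose that $|W|_\infty\le\sigma$, and that some local minimizer has $\Delta=\hat\Omega-\Omega_0$ with $\|\Delta\|_F\le m^3$. We show that this forces $|\langle W,\Theta\rangle|\le C$.

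*Consequences of stationarity.* Put $\hat\Sigma=\hat\Omega^{-1}$. The first-order conditions give $\hat\Sigma=S+\Lambda$, where $\Lambda$ has zero diagonal, $|\Lambda|_\infty\le a\lambda$, and

$$
\Lambda_{jk}=p'_\lambda(|\hat\omega_{jk}|)\operatorname{sgn}(\hat\omega_{jk})\qquad\text{if }j\ne k\text{ and }\hat\omega_{jk}\ne0 .
$$

On $G$, a nonzero $\Lambda_{jk}$ requires $|\Delta_{jk}|\ge\beta/2$. Therefore

$$
\|\Pi\Lambda\|_F\le(2a\lambda/\beta)\|\Delta\|_F\le2a.\tag{4.8}
$$

Put $Y=\hat\Sigma-\Sigma_0=W+\Lambda$ and $\Gamma=\Delta\hat\Sigma\Delta\succeq0$. Direct multiplication gives

$$
\operatorname{tr}(\Sigma_0\Gamma)=-\langle\Delta,Y\rangle,\qquad \Omega_0Y\Omega_0=\Gamma-\Delta.\tag{4.9}
$$

The pairs in $G$ contribute at most $\{\sigma(p+s)^{1/2}+2a\}m^3\le Cm^6$ to $-\langle\Delta,Y\rangle$. Outside $G$ we have $\Delta_{jk}=\hat\omega_{jk}$. Each nonzero such entry contributes at most

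$$
\{\sigma-p'_\lambda(|\Delta_{jk}|)\}|\Delta_{jk}|\le\Delta_{jk}^2-\lambda|\Delta_{jk}|/(2a).
$$

To check this, use $\sigma\le\lambda/(2a)$ and consider $|\Delta_{jk}|\le\lambda/a$ and $|\Delta_{jk}|>\lambda/a$ separately. The two identities in (4.9) now give

$$
\operatorname{tr}\Gamma+\lambda\sum_{(j,k)\notin G}|\Delta_{jk}|\le Cm^6,\qquad \|Y\|_F\le Cm^6.\tag{4.10}
$$

*Testing against $\Theta$.* Put $E'=E-\chi R$. By Lemma 3(a), $\Theta=(1-\chi)R-\Omega_*E'\Omega_*$. Hence

$$
\langle W,\Theta\rangle=-\langle\Lambda,\Theta\rangle+(1-\chi)\langle Y,R\rangle-\langle Y,\Omega_*E'\Omega_*-\Omega_0E'\Omega_0\rangle-\langle Y,\Omega_0E'\Omega_0\rangle .
$$

We bound the four terms in turn.

The first is bounded by (4.8), since $\Theta$ is supported on $G$ and $\|\Theta\|_F\le C$.

For the second, $ff^T$ is supported on $G$, so

$$
f^T\hat\Sigma f\le\|\Sigma_0\|+\sigma\|f\|_1^2+2a\le C .
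$$

The same holds for $g$. As $\hat\Sigma\succ0$, we get $|f^T\hat\Sigma g|\le C$, and hence $|\langle Y,R\rangle|\le C$.

The third is at most $C\|V\|\,\|E'\|_F\|Y\|_F\le C$ in absolute value.

By (4.9), $\langle Y,\Omega_0E'\Omega_0\rangle=\langle\Gamma,E'\rangle-\langle\Delta,E\rangle+\chi\langle\Delta,R\rangle$. Since $E$ vanishes on $G$, Lemma 3(c) and (4.10) bound the fourth term by

$$
\|E'\|\operatorname{tr}\Gamma+|E|_\infty\sum_{(j,k)\notin G}|\Delta_{jk}|+\sqrt2\,|\chi|\,\|\Delta\|_F\le C .
$$

Thus $|\langle W,\Theta\rangle|\le C$ for a nonrandom constant $C$. By (4.7), this event has probability tending to zero. So, with probability tending to one, every local minimizer has $\|\hat\Omega-\Omega_0\|_F^2>m^6$. Since $(p+s)\log p/n\le Cm^5\log m$, property (iii) holds with $\gamma=1/(2L+8)$. □
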